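\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vvec}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\PM}{\textsc{PMWIP}$_{Ent}$}
\newcommand{\MTC}{\textsc{MTC}$_{KL}$}

\title{Entropy and Kullback--Leibler clustering are hard to approximate\\ within a polylogarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy impurity of a non-negative vector is its $\ell_1$ norm times the Shannon entropy of its normalization. Entropy clustering asks to split $n$ vectors of dimension $d$ into $k$ groups whose sums have the least total impurity. Its companion problem asks to cluster $n$ probability distributions under the Kullback--Leibler divergence.

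Both problems have polylogarithmic approximation algorithms. Cicalese and Laber showed that both are APX-hard and asked whether a constant ratio can be achieved.

We prove that a polylogarithmic loss is necessary. For every $\eta>0$, neither problem can be approximated in polynomial time within $(\log n)^{1/4-\eta}$ or within $(\log d)^{1/2-\eta}$, unless 3SAT formulas with $m$ clauses can be decided in randomized time $2^{O(m^{1-\delta})}$ for some $\delta>0$. This holds for binary vectors of equal weight, and even for algorithms that may use $2^{\sqrt{\log n}}$ times more clusters than the optimum.

The same lower bounds apply to the mutual information lost in quantizing a discrete memoryless channel.
\end{abstract}

\section{Introduction}
When the items to be clustered are histograms or probability distributions, it is natural to judge a cluster by the number of bits needed to encode its members with one common code. The resulting dissimilarity is unbounded and violates the triangle inequality, so the constant-factor algorithms for $k$-means and $k$-median do not carry over. We show that this difficulty is inherent in the problem.

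\subsection{Problem Description}
The \emph{entropy impurity} of $\vvec\in\mathbb{R}^d_+$ is
$$I_{Ent}(\vvec)=\sum_{i=1}^d v_i\log\frac{\|\vvec\|_1}{v_i}.$$
We use the problem names of \cite{CL,CM}. An instance of \PM{} consists of $n$ vectors in $\mathbb{R}^d_+$ and an integer $k$. One seeks a partition ${\cal P}=(V_1,\dots,V_k)$ of the vectors that minimizes
$$I_{Ent}({\cal P})=\sum_{i=1}^k I_{Ent}\Big(\sum_{\vvec\in V_i}\vvec\Big).$$
In \MTC{} the vectors are probability distributions. The objective is $\sum_i\sum_{\vvec\in V_i}KL(\vvec,\mathbf{c}_i)$, where $\mathbf{c}_i$ is the mean of $V_i$ and $KL$ is the Kullback--Leibler divergence.

\subsection{Applications}
These objectives are used to group words in text classification \cite{DMK} and to reduce the output alphabet of a channel \cite{KY}, in particular when constructing polar codes \cite{TV}. They also arise in splitting nominal attributes in decision trees, and in compressing many short files with few shared models. See \cite{CL} for these and further uses.

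\subsection{Our Results and Techniques}
Cicalese and Laber \cite{CL} proved that both problems are APX-hard. The main question they left open is whether a constant approximation ratio is possible. We give a negative answer under the following worst-case assumption.

\medskip\noindent
{\bf Hypothesis SH.} \emph{For every $\delta>0$, no bounded-error randomized algorithm decides 3SAT formulas with $m$ clauses in time $2^{O(m^{1-\delta})}$.}

\medskip
This is the randomized form of the Satisfiability Hypothesis \cite{SH}; compare the Almost ETH used in \cite{KM}. Counting variables instead of clauses gives an equivalent statement, by the sparsification lemma with the bounds of \cite{CIP}. We do not assume the stronger Exponential Time Hypothesis, of which refutations were announced in 2026 (see \cite[Section 2.5]{Gas}).

Under SH, Theorem \ref{thm:main} excludes the ratios $(\log n)^{1/4-\eta}$ and $(\log d)^{1/2-\eta}$ for both problems. Ratio $O(\log^2\min\{k,d\})$ is achievable for \PM{} \cite{CLM}, and ratio $O(\log n)$ for \MTC{} \cite{CM}. Hence the best polynomial-time ratios are $(\log d)^{\Theta(1)}$ and $(\log n)^{\Theta(1)}$, respectively. We do not determine the exponents.

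The reduction has three steps. The first packs a formula into a short system of matrix equations. In the unsatisfiable case, the system cannot be solved even if errors of small rank are allowed. The second step turns this into the problem of finding large, mutually orthogonal rational subspaces, in spaces of total dimension $m^{1-\Omega(1)}$. The saving is possible because a subspace of $\Q^\ell$ has about $\ell^2$ parameters, while a vector has only $\ell$.

In the third step, the items to be clustered are tuples of integer polynomials whose values, after random linear maps, satisfy the orthogonality relations. If the large subspaces exist, the items split into big clusters that take few values at each evaluation point. Conversely, any big cluster of small entropy yields orthogonal subspaces, and the randomness of the maps forces these to be large.

Several ingredients come from earlier work. Subexponential reductions for inapproximability appear in \cite{AIM,Man}. Extracting many independent products from one matrix product is an idea of Strassen \cite{Str}; we implement it with the Ruzsa--Szemer\'edi construction \cite{RS}. Isotropic subspaces were studied as an analogue of independent sets in \cite{BCGQS}. Our random maps amplify a small gap in the spirit of randomized graph products \cite{BS}. We also use the pigeonhole proof of Siegel's lemma and the conditioning argument of \cite{BRS,RT}.

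\subsection{Paper Organization}
Section \ref{sec:related} reviews earlier work and Section \ref{sec:prelim} collects the tools. Section \ref{sec:main} describes the reduction and proves the main theorem. Section \ref{sec:concl} lists open problems. The first two steps of the reduction are analysed in the appendix.

\section{Related Work}\label{sec:related}

\subsection{Connections to quantizer design}
Let a channel have an input $X$ with $d$ values and an output $Y$ with $n$ values. A quantizer maps $Y$ to a variable $Z$ with $k$ values. It is a clustering of the vectors $(\Pr[X=x,Y=y])_x$, and its impurity is $H(X|Z)$ \cite{CL}. When $Y$ is uniform, the loss $I(X;Y)-I(X;Z)$ is the \MTC{} cost of the posterior distributions, divided by $n$.

For $d=2$, an optimal quantizer can be found in polynomial time \cite{KY}. For fixed $d$, greedy merging has loss $O(k^{-2/(d-1)})$ \cite{KT}. This bound does not compare the loss with the optimum for the given channel. The information bottleneck problem, which bounds $I(Y;Z)$ instead of $k$, was recently shown to be NP-hard, with an inverse polynomial additive gap \cite{BV}.

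\subsection{Clustering with Kullback--Leibler Divergence}
Chaudhuri and McGregor \cite{CM} gave the $O(\log n)$-approximation for \MTC. Approximation schemes exist for fixed $k$ when all probabilities are bounded away from zero \cite{ABS10}. NP-hardness was proved in \cite{ABS11}. The APX-hardness proof of \cite{CL,CLM} reduces from vertex cover and clusters the incidence vectors of the edges of a graph. Our vectors are the incidence vectors of the edges of an $r$-partite hypergraph, with $r$ large.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are to base $2$, $[h]=\{1,\dots,h\}$, and $x\circ x'$ is the entrywise product. A $k$-clustering has at most $k$ groups. This convention is harmless, because splitting a group increases neither objective. Asymptotic notation refers to $m\to\infty$, where $m$ is the number of clauses, and $m$ is always assumed large enough.

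\subsection{The Entropy Impurity of Sets of Words}
Let $T$ be a set of $r$ points and let $\Sigma$ be a finite alphabet. We represent a word $y\in\Sigma^T$ by the binary vector of dimension $r|\Sigma|$ whose ones are at the positions $(t,y_t)$. Let $S$ be a set of words, let $Y$ be uniform in $S$, and let ${\cal P}$ be a partition of $n$ words. Put
$$\Div(S)=\frac1r\sum_{t\in T}H(Y_t),\qquad \Div({\cal P})=\sum_{S\in{\cal P}}\frac{|S|}{n}\Div(S).$$

\begin{fact}\label{f:cost}
We have $I_{Ent}({\cal P})=nr\,(\log r+\Div({\cal P}))$. If the vectors are divided by $r$, the \MTC{} cost of ${\cal P}$ is $n\Div({\cal P})$.
\end{fact}
\begin{proof}
The normalized sum of the vectors in $S$ is the law of $(t,Y_t)$ for a uniform $t$. Its entropy is $\log r+\Div(S)$. The average divergence from the mean equals the entropy of the mean minus the average entropy, and the latter is $\log r$.
\end{proof}

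\begin{fact}[\cite{BRS,RT}]\label{f:pin}
Suppose that $\Div(S)\le a$, and let $b\ge1$ be an integer. There is a set $R\subseteq T$ such that
$$H(Y_R)\le 3ab\qquad\text{and}\qquad\frac1{r^2}\sum_{t,t'\in T}I(Y_t;Y_{t'}\mid Y_R)\le \frac{3a}{b}.$$
\end{fact}
\begin{proof}
Draw $t,t_1,\dots,t_b$ independently and uniformly. By the chain rule, the sum over $i\in[b]$ of $I(Y_t;Y_{t_i}\mid Y_{t_1},\dots,Y_{t_{i-1}})$ is at most $H(Y_t)$. Take $R=\{t_1,\dots,t_{i-1}\}$ for a uniform $i\in[b]$. The two quantities in the statement then have expectations at most $ab$ and $a/b$. Apply Markov's inequality to each.
\end{proof}

\begin{fact}\label{f:mi}
Suppose that the pair $(U,U')$ always lies in a set ${\cal A}$. Then independent copies of $U$ and $U'$ fall outside ${\cal A}$ with probability at most $I(U;U')$.
\end{fact}
\begin{proof}
If this probability is $x$, data processing gives $I(U;U')\ge\log\frac1{1-x}\ge x$.
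\end{proof}

\subsection{Results from the Literature}

\begin{fact}[\cite{Din,PY}]\label{f:pcp}
There are constants $\gamma>0$ and $\Delta$, and a polynomial-time map from 3CNF formulas with $m_0$ clauses to 3CNF formulas $\varphi$ with $m\le m_0(\log m_0)^{O(1)}$ clauses, with the following properties. Every variable occurs at most $\Delta$ times in $\varphi$. If the input is satisfiable, so is $\varphi$. Otherwise $\varphi$ is \emph{far}, which means that every assignment violates at least $\gamma m$ clauses.
\end{fact}

\begin{fact}[\cite{Beh}]\label{f:beh}
There is a set ${\cal D}$ of $w^{1-o(1)}$ integers in $[0,w/2)$ in which $e_1+e_2=2e$ implies $e_1=e_2=e$.
\end{fact}

\begin{fact}[\cite{Ben}]\label{f:benes}
Every permutation of the entries of a vector indexed by $\{0,1\}^\lambda$ is a composition of $2\lambda-1$ maps of the form $x\mapsto c\circ x+(\mathbf{1}-c)\circ x^{(i)}$. Here $c$ is a binary vector, and $x^{(i)}$ is obtained from $x$ by flipping bit $i$ of every index.
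\end{fact}

The degree of a complex affine algebraic set is the sum of the degrees of its irreducible components.

\begin{fact}[\cite{Hei,HS}]\label{f:bezout}
An algebraic set defined by $m$ equations of degree at most $g$ has degree at most $g^m$. Taking the closure of a linear image increases neither degree nor dimension. An algebraic set $V\subseteq\C^\lambda$ contains at most $\deg(V)\,b^{\dim V}$ points of $[b]^\lambda$.
\end{fact}

\section{Hardness of Approximation of \PM{} and \MTC}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\eta\in(0,1/4)$ there is $\delta>0$ for which the following holds. Suppose that \PM{} or \MTC{} has a polynomial-time, possibly randomized, algorithm with approximation ratio
$$(\log n)^{1/4-\eta}\qquad\text{or}\qquad(\log d)^{1/2-\eta}.$$
Then 3SAT with $m$ clauses can be decided in randomized time $2^{O(m^{1-\delta})}$, so SH fails.

This remains true if the inputs are binary vectors of equal weight (normalized, in the case of \MTC), and if the algorithm may return $2^{\sqrt{\log n}}k$ groups while being compared with the best $k$-clustering.
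\end{theorem}

Section \ref{sec:red} defines the reduction and Section \ref{sec:ana} analyses it.

\subsection{A Gap Preserving Reduction}\label{sec:red}
Fix a rational $\xi\in(0,1/64)$. Let $\varphi$ be as in Fact \ref{f:pcp}, with $m$ clauses and $\nu\le 3m$ variables. After changing $\gamma$ and $\Delta$, we may assume that every clause has exactly three literals, possibly repeated, and that $\varphi$ contains the clause $v\vee v\vee\neg v$ for every variable $v$.

The reduction runs in randomized time $2^{O(m^{1-\xi/3})}$. It either rejects, or outputs an integer $k$ and $n$ words of length $r\le m$, with
\begin{equation}\label{eq:size}
\log n\le m^{1-\xi/3},\qquad \log d\le m^{1/2+\xi}.
\end{equation}
We will prove that it meets two conditions.
\begin{enumerate}
\item[1)] If $\varphi$ is satisfiable, the reduction does not reject, and some $k$-clustering has $\Div({\cal P})\le m^{3\xi}$.
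\item[2)] If $\varphi$ is far, then with probability $1-o(1)$ either the reduction rejects, or every clustering into at most $2^{\sqrt m}k$ groups has $\Div({\cal P})> m^{1/4-4\xi}$.
\end{enumerate}
It is the composition of three maps ${\cal R}^{(1)},{\cal R}^{(2)},{\cal R}^{(3)}$.

\bigskip\noindent\underline{\bf From formulas to matrix equations.}
Introduce indeterminates $z_v,\sigma^0_v,\sigma^1_v$ for each variable $v$. To the literal made true by $v=b$ we attach the linear form $z_v-\sigma_v^b$. To a clause we attach the product of the forms of its three literals. Let $\Phi(z,\sigma)$ be the vector of these $m$ cubic forms. We evaluate $\Phi$ by a short straight-line program on square matrices, with gates
\begin{equation}\label{eq:gates}
X=CY,\qquad X=YC,\qquad X=Y\pm Y',\qquad X=YY',
\end{equation}
where $C$ is a constant binary matrix.

Let $w=\lceil\log m\rceil$ and take ${\cal D}$ from Fact \ref{f:beh}. Choose $\Omega\subseteq\Z_w\times{\cal D}$ whose size is the largest possible power of two. For $x\in\Q^\Omega$, let $\alpha(x)$ and $\alpha'(x)$ be the $w\times w$ matrices that carry $x_{i,e}$ in positions $(i,i+e)$ and $(i+e,i+2e)$, respectively, and are zero elsewhere. For a $w\times w$ matrix $Y$, put $\omega(Y)_{i,e}=Y_{i,i+2e}$. Each contribution to entry $(i,i+2e)$ of $\alpha(x)\alpha'(x')$ comes from two steps $e_1,e_2\in{\cal D}$ with $e_1+e_2=2e$. Hence $\omega(\alpha(x)\alpha'(x'))=x\circ x'$.

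Now set
$$q=\lceil \xi\log m/\log w\rceil,\qquad \beta=w^q=m^{\xi+o(1)},\qquad L=|\Omega|^q=\beta^{2-o(1)}.$$
A \emph{block} $x\in\Q^L=(\Q^\Omega)^{\otimes q}$ is stored as the $\beta\times\beta$ matrix $\alpha^{\otimes q}(x)$. By bilinearity,
\begin{equation}\label{eq:had}
\omega^{\otimes q}\big(\alpha^{\otimes q}(x)\,\alpha'^{\otimes q}(x')\big)=x\circ x'.
\end{equation}

Call a linear map on $w\times w$ matrices a \emph{relocation} if it moves some entries to distinct positions and fills all other positions with zeros. Applied to one tensor factor of a $\beta\times\beta$ matrix, a relocation is a sum of at most $w^2$ maps $Y\mapsto CYC'$ with $C,C'$ binary. Its $q$-th tensor power therefore takes $O(qw^2)$ gates. Passing from $\alpha(x)$ to $\alpha'(x)$ is a relocation, and so is passing from $Y$ to $\alpha(\omega(Y))$. Using (\ref{eq:had}), each of the following thus takes $(\log m)^{O(1)}$ gates:
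\begin{itemize}
\item erasing all entries outside the storage positions;
\item flipping one bit of the index of a block;
\item multiplying a block entrywise by a constant binary vector;
\item multiplying two blocks entrywise.
\end{itemize}
Only the last operation needs a gate $X=YY'$, and it needs just one.

Pad $z,\sigma^0,\sigma^1$ and $\Phi$ to a common length $O(m)$ that is a power of two, and cut them into blocks. The program begins by erasing the non-storage entries of the matrices that hold $z$. Next, for $i=1,2,3$, it computes the vector of the forms of the $i$-th literals of all clauses. Since occurrences are bounded, this vector is a signed sum of $O(1)$ permuted copies of $z,\sigma^0,\sigma^1$, each multiplied entrywise by a binary vector. The permutations are carried out by Fact \ref{f:benes}. Up to this point the program is linear. Finally, two entrywise products give $\Phi$. By inserting copy gates, we ensure that every matrix is used at most twice.

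The map ${\cal R}^{(1)}$ draws $\sigma$ uniformly from $[m]^{2\nu}$ and outputs a system of equations in unknown $\beta\times\beta$ matrices. The system contains the equation (\ref{eq:gates}) of every gate, an equation $X=C$ fixing each stored block of $\sigma$, and an equation $X=0$ for each output block. It has
$$N=m^{1+o(1)}/\beta^2=m^{1-2\xi+o(1)}$$
equations, and every unknown occurs $O(1)$ times.

\bigskip\noindent\underline{\bf From matrix equations to orthogonal subspaces.}
\begin{definition}
An \emph{orthogonality system} of dimension $\ell$ consists of $P$ \emph{ports} and a list of \emph{tests} $(p,p',B)$. In a test, $p\ne p'$ are ports and $B$ is an integer bilinear form on $\Q^\ell$. A \emph{solution} assigns a subspace $A_p\subseteq\Q^\ell$ to each port so that $B(A_p,A_{p'})=0$ for every test. Its \emph{price} is $\sum_p\codim A_p$.
\end{definition}

Consider an equation output by ${\cal R}^{(1)}$. Call its unknowns $X_1,X_2,X_3$, some of which may be absent, and let $X_0$ be the identity. The equation can be written as $\sum_{i,i'=0}^3X_iC_{ii'}X_{i'}=0$ with constant matrices $C_{ii'}$.

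Let $\ell=(8+\lceil10\log m\rceil)\beta$, and split each $x\in\Q^\ell$ into pieces $x_0,x_1,\dots$ of length $\beta$. A \emph{cell} consists of five ports $p_1,\dots,p_5$ with the following tests:
\begin{itemize}
\item the inner product $\langle x,x'\rangle$, between each of $p_1,p_2,p_3$ and each of $p_4,p_5$;
\item the form $m^{21}\langle x_0,x_0'\rangle-\sum_{i\ge1}\langle x_i,x'_i\rangle$, between $p_1$ and $p_2$.
\end{itemize}
A \emph{link} from one cell to another, for an expression $\sum_{i,i'}X_iC_{ii'}X'_{i'}$, is the test $\sum_{i,i'}x_i^{\top}C_{ii'}x'_{i'}$ between their first ports.

The map ${\cal R}^{(2)}$ creates a \emph{left} cell and a \emph{right} cell for each equation, and links them for the expression of that equation. Moreover, whenever the same unknown is number $i$ in one equation and number $i'$ in a second (possibly the same) equation, it links the left cell of the first to the right cell of the second for the expression $X_i-X'_{i'}$.

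There are $P=10N$ ports. Each lies in $O(1)$ tests, and all coefficients are $m^{O(1)}$. Put
$$\Lambda=2N(3\ell-\beta),\qquad\text{so that}\qquad \Lambda=m^{1-\xi+o(1)}\quad\text{and}\quad \ell P\le2\Lambda.$$
The next theorem is proved in the appendix.

\begin{theorem}\label{thm:base}
There is an explicit $\eps=m^{-o(1)}$ such that the system ${\cal R}^{(2)}({\cal R}^{(1)}(\varphi))$ has the following properties.
\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, there is a solution whose subspaces are defined by a total of $\Lambda$ linear equations, with integer coefficients of absolute value at most $m^{11}$.
\item[(ii)] If $\varphi$ is far, then with probability $1-o(1)$ every solution has price greater than $(1+20\eps)\Lambda$.
\end{enumerate}
\end{theorem}

By decreasing $\eps$, we may assume that $1/\eps$ is an integer and that $\eps\le1/\log m$.

\bigskip\noindent\underline{\bf From orthogonality systems to clustering instances.}
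Let $\mu=\lceil1/\xi\rceil$, which is a constant, and define
\begin{gather*}
h=\lfloor P^{1/(2\mu)}\rfloor,\qquad T=[h]^\mu,\qquad r=h^\mu,\qquad W=2h/\eps,\qquad j=\ell/\eps,\\
D_0=\Big\lfloor\frac{\eps^2h}{4\mu^2}\Big\rfloor,\qquad D_1=\frac{2\mu}{\eps}D_0,\qquad D=D_0+D_1,\\
M=\Big\lceil\frac{(1+4\eps)\Lambda W}{hD_1^\mu}\Big\rceil,\qquad s=\Big\lceil\frac{16hjr}{D_0^\mu}\Big\rceil,\qquad K=2^{sD_0^\mu}.
\end{gather*}
We have $m^{\Omega(1)}\le h\le m^{\xi/2}$, $r^2=(1-o(1))P$, $\mu D\le\eps h$ and $r/D_0^\mu=m^{o(1)}$. It follows that
\begin{gather}
r=m^{1/2-\xi+o(1)},\qquad j=m^{\xi+o(1)},\qquad M=m^{1/2+o(1)},\qquad s\le m^{3\xi/2+o(1)},\label{eq:par1}\\
\Lambda W\le m^{1-\xi/2+o(1)},\qquad 16\sqrt m\le16hjr\le\log K\le m.\label{eq:par2}
\end{gather}

From now on, a \emph{word} is an $M$-tuple $y$ of integer polynomials in $\mu$ variables, of degree less than $D$ in each variable. Its symbol $y_t\in\Z^M$ is its value at $t\in T$. Its \emph{height} is the largest absolute value of a coefficient. A word is \emph{bounded} if its height is at most $(m+1)m2^h$.

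\begin{fact}\label{f:words}
\begin{enumerate}
\item[(a)] Two distinct words agree on at most $\eps r$ points of $T$.
\item[(b)] Each monomial of a word takes values at most $2^{h/2}$ on $T$. The symbols of bounded words have entries of absolute value at most $2^{3h/2}m^{O(1)}<2^{2h-1}$.
\item[(c)] There are at most $2^{(1+6\eps)\Lambda W}$ bounded words.
\end{enumerate}
\end{fact}
\begin{proof}
The total degree is less than $\mu D\le\eps h$. Thus (a) is the Schwartz--Zippel lemma, and (b) follows from $\eps\log h\le1/2$. For (c), the logarithm of the count is at most $D^\mu M(h+O(\log m))$. We have $(D/D_1)^\mu\le1+\eps$, and both $1/M$ and $(\log m)/h$ are $o(\eps)$. So this logarithm is at most $(1+\eps)(1+4\eps)(1+o(\eps))\Lambda W$.
\end{proof}

For each port $p$, independently, the map ${\cal R}^{(3)}$ draws a uniform point $t(p)\in T$ and an $\ell\times M$ matrix $G_p$ with independent uniform entries in $[2^W]$. The \emph{label} of a word $y$ at $p$ is
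$$x_p(y)=G_p\,y_{t(p)}\in\Z^\ell.$$
The word $y$ is \emph{valid} if $B(x_p(y),x_{p'}(y))=0$ for every test $(p,p',B)$.

Let ${\cal Y}_i$ be the set of valid words of height at most $im2^h$. The zero word is valid, and $|{\cal Y}_{m+1}|<2^m$ by Fact \ref{f:words}(c). Hence some $i_0\in[m]$ satisfies $|{\cal Y}_{i_0+1}|\le2|{\cal Y}_{i_0}|$. The map finds such an $i_0$ by enumeration and sets
$${\cal Y}={\cal Y}_{i_0},\qquad n=|{\cal Y}|,\qquad k=\lfloor2n/K\rfloor.$$
It rejects if $k=0$. Otherwise it outputs $k$ and the binary vectors of the words in ${\cal Y}$. By Fact \ref{f:words}(b) we may take $d\le r2^{2hM}$. The bounds (\ref{eq:size}) and the running time follow from (\ref{eq:par1}), (\ref{eq:par2}) and Fact \ref{f:words}(c).

\subsection{The Gap Produced by ${\cal R}^{(3)}$}\label{sec:ana}

\noindent\underline{\bf Proving condition 1).}
Assume that $\varphi$ is satisfiable, and fix the solution $(A_p)$ of Theorem \ref{thm:base}(i). This part of the proof holds for every outcome of the random choices.

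Call two words \emph{equivalent} if their labels at each port $p$ differ by an element of $A_p$. Consider an equivalence class that meets ${\cal Y}$, and fix $y^*\in{\cal Y}$ in it. A word $u$ is a \emph{direction} for this class if $x_p(u)\in A_p$ for all $p$, and
\begin{equation}\label{eq:dir}
B(x_p(u),x_{p'}(y^*))=B(x_p(y^*),x_{p'}(u))=0\qquad\text{for every test }(p,p',B).
\end{equation}

\begin{prop}\label{p:dir}
If $y$ is a valid word of the class and $u$ is a direction, then $y+u$ is a valid word of the class. Directions are closed under addition. They are also closed under multiplication by an integer polynomial $\kappa$, as long as the degree in each variable stays below $D$.
\end{prop}
\begin{proof}
Since $B(A_p,A_{p'})=0$, the equations (\ref{eq:dir}) remain true with $y$ in place of $y^*$. So all four terms in the expansion of $B(x_p(y+u),x_{p'}(y+u))$ vanish. Each condition on a direction is linear in the label at a single port, and $x_p(\kappa u)=\kappa(t(p))\,x_p(u)$. This gives the closure properties.
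\end{proof}

\begin{prop}\label{p:siegel}
There are directions $u^1,\dots,u^s$ of height at most $2^h$, and of degree less than $D_1$ in each variable, that are linearly independent over the polynomial ring.
\end{prop}
\begin{proof}
Suppose that $u^1,\dots,u^{i-1}$ have been found, and that for each of them we have marked one index in $[M]$ at which it has a non-zero component. Consider the words of degree less than $D_1$ in each variable, with coefficients in $\{0,\dots,2^h\}$, whose components at the marked indices are zero. Since $s\le\eps M$, their number is at least
$$2^{h(1-\eps)MD_1^\mu}\ge 2^{(1-\eps)(1+4\eps)\Lambda W}>2^{(1+2\eps)\Lambda W}.$$

The conditions $x_p(u)\in A_p$ are given by $\Lambda$ integer linear forms. By Fact \ref{f:words}(b), on these words each form takes at most $2^{W+3h/2}m^{O(1)}\le2^{(1+\eps)W}$ values. The conditions (\ref{eq:dir}) are given by $O(P)$ forms, each taking at most $2^{3W}$ values. Since $P=o(\eps\Lambda)$, all the forms together take at most $2^{(1+2\eps)\Lambda W}$ values.

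Therefore two of the words agree on every form. Let $u^i$ be their difference, which is a non-zero direction.

Finally, suppose that $\sum_i\kappa_iu^i=0$, and let $i$ be least with $\kappa_i\neq0$. At the index marked for $u^i$, only the term $\kappa_iu^i$ is non-zero. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:yes}
The reduction satisfies condition 1).
\end{lemma}
\begin{proof}
For each class that meets ${\cal Y}$, let $E$ be the lattice of words $\sum_{i=1}^s\kappa_iu^i$, where the $\kappa_i$ are integer polynomials of degree less than $D_0$ in each variable. By Proposition \ref{p:siegel}, the coefficients of the $\kappa_i$ identify $E$ with $\Z^{sD_0^\mu}$. By Proposition \ref{p:dir}, the valid words of the class, of all heights, form a union of cosets of $E$. Tile each coset by \emph{cubes}
$$\Big\{y+\sum_{i=1}^s\kappa_iu^i\ :\ \text{all coefficients of the }\kappa_i\text{ are in }\{0,1\}\Big\}.$$

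The cubes are pairwise disjoint, and each consists of exactly $K$ valid words. Two words of a cube differ by a word of height at most $sD_0^\mu2^h\le m2^h$. So a cube that meets ${\cal Y}$ is contained in ${\cal Y}_{i_0+1}$, and there are at most $2n/K$ such cubes. Their intersections with ${\cal Y}$ form a $k$-clustering. In particular $k\ge1$.

Within a cube, the symbol at $t$ is determined by $\kappa_1(t),\dots,\kappa_s(t)$. These are integers in $[0,2^h)$ by Fact \ref{f:words}(b). Hence each cluster $S$ has $\Div(S)\le sh\le m^{3\xi}$.
\end{proof}

\noindent\underline{\bf Proving condition 2).}
We first record two properties of the random choices made by ${\cal R}^{(3)}$.

\begin{prop}\label{p:spread}
With probability $1-o(1)$, each point of $T$ equals $t(p)$ for at most $2P/r$ ports, and each pair in $T^2$ equals $(t(p),t(p'))$ for $O(\log m)$ tests $(p,p',B)$.
\end{prop}
\begin{proof}
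The number of ports at a point is binomial with mean $P/r=m^{\Omega(1)}$. The tests split into $O(1)$ families, each consisting of tests with disjoint ports. Within a family, the number of tests at a given pair is binomial with mean $O(P/r^2)=O(1)$. Apply Chernoff bounds and a union bound.
\end{proof}

Given words $y^0,\dots,y^j$, let $V_p\subseteq\Q^M$ be the span of the differences $y^i_{t(p)}-y^0_{t(p)}$. Put
$$\rho_p=\dim V_p,\qquad c_p=\ell-\dim G_pV_p.$$

\begin{prop}\label{p:price}
With probability $1-o(1)$, every tuple $y^0,\dots,y^j$ of bounded words satisfies
$$\sum_pc_p(\rho_p-\ell)\le(j+1)(1+6\eps)\Lambda+2\ell P/W.$$
\end{prop}
\begin{proof}
Fix the points $t(p)$ and the tuple, and regard the rows of $G_p$ as functionals on $V_p$. For each $p$ fix a set $J_p$ of rows. We bound the probability that every row in $J_p$ lies in the span of the rows outside $J_p$.

Given the rows outside $J_p$, this event confines each row in $J_p$ to a subspace of $\Q^M$ of codimension at least $\rho_p-\ell$. A subspace of codimension $c$ contains at most a $2^{-Wc}$ fraction of $[2^W]^M$. So the event occurs for all $p$ with probability at most $2^{-W\sum_p|J_p|(\rho_p-\ell)}$.

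If the tuple violates the inequality, the event occurs for some sets with $|J_p|=c_p$, namely the complements of row bases. There are at most $2^{(j+1)(1+6\eps)\Lambda W}$ tuples and $2^{\ell P}$ choices of the sets. A union bound shows that a violation has probability at most $2^{-\ell P}$.
\end{proof}

\begin{lemma}\label{l:decode}
Assume the conclusions of Propositions \ref{p:spread} and \ref{p:price}, and let $a=\sqrt r/j^3$. Suppose that some $S\subseteq{\cal Y}$ has $|S|\ge\sqrt K$ and $\Div(S)\le a$. Then the orthogonality system has a solution of price at most $(1+13\eps)\Lambda$.
\end{lemma}
\begin{proof}
Let $Y$ be uniform in $S$. Fact \ref{f:pin}, with $b=\lceil\sqrt r\rceil$, gives a set $R\subseteq T$ such that
\begin{equation}\label{eq:pin}
H(Y_R)=o(r),\qquad\sum_{t,t'\in T}I(Y_t;Y_{t'}\mid Y_R)\le3r^2/j^3.
\end{equation}
Draw a value of $Y_R$, and let $S'$ be the set of words in $S$ that have this value on $R$. Then draw $y^0,\dots,y^j$ independently and uniformly from $S'$. We show that each of two events has probability $1-o(1)$.

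\medskip\noindent{\em Most tests hold across different words.}
Call a test $(p,p',B)$ \emph{broken} if $B(x_p(y^i),x_{p'}(y^{i'}))\ne0$ for some $i,i'$. This cannot happen with $i=i'$, because the words are valid. For fixed $i\neq i'$, apply Fact \ref{f:mi} for each value of $Y_R$ and average. This bounds the probability by $I(Y_{t(p)};Y_{t(p')}\mid Y_R)$. By (\ref{eq:pin}) and Proposition \ref{p:spread}, the expected number of broken tests is
$$O\big(j^2\cdot\log m\cdot r^2/j^3\big)=o(\eps P).$$
So with probability $1-o(1)$, at most $\eps P/2$ tests are broken.

\medskip\noindent{\em Most spaces $V_p$ have almost full dimension.}
The expectation of $\log(|S|/|S'|)$ is $H(Y_R)$. By (\ref{eq:par2}) and (\ref{eq:pin}), with probability $1-o(1)$ we have $|S'|\ge2^{-r}|S|\ge2^{7hjr}$.

Fix such an $S'$, an index $i\in[j]$, and the words $y^0,\dots,y^{i-1}$. Let $F_t$ be the affine span of $y^0_t,\dots,y^{i-1}_t$. A point of $F_t$ is determined by at most $j-1$ suitably chosen entries. So $F_t$ contains at most $2^{2h(j-1)}$ symbols of bounded words.

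By Fact \ref{f:words}(a), a word with $y_t\in F_t$ at more than $\eps r$ points is determined by these points and its symbols there. The number of such bounded words is therefore at most
$$(2^{2h(j-1)}+1)^r\le2^{2hjr}.$$
The probability that $y^i$ is one of them is at most $2^{-5hjr}$. Thus, with probability $1-o(1)$, every $y^i$ with $i\in[j]$ enlarges the affine span at all but $\eps r$ points. In that case Proposition \ref{p:spread} gives
\begin{equation}\label{eq:rank}
\sum_p(j-\rho_p)\le2\eps jP.
\end{equation}

\medskip
Fix words for which both events occur. Using Proposition \ref{p:price}, inequality (\ref{eq:rank}), $c_p\le\ell$ and $\ell P\le2\Lambda$, we obtain
\begin{align*}
(j-\ell)\sum_pc_p&=\sum_pc_p(\rho_p-\ell)+\sum_pc_p(j-\rho_p)\\
&\le(j+1)(1+6\eps)\Lambda+4\Lambda/W+4\eps j\Lambda.
\end{align*}
Since $j-\ell=(1-\eps)j$ and $1/j=o(\eps)$, this gives $\sum_pc_p\le(1+12\eps)\Lambda$.

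By bilinearity, the subspaces $G_pV_p$ satisfy every test that is not broken. For each broken test, replace the subspace at one of its ports by $\{0\}$. The result is a solution, and the replacements add at most $\eps\ell P/2\le\eps\Lambda$ to the price.
\end{proof}

\begin{lemma}\label{l:no}
The reduction satisfies condition 2).
\end{lemma}
\begin{proof}
With probability $1-o(1)$, the conclusions of Theorem \ref{thm:base}(ii) and of Propositions \ref{p:spread} and \ref{p:price} all hold. Lemma \ref{l:decode} then shows that every $S\subseteq{\cal Y}$ with $|S|\ge\sqrt K$ has $\Div(S)>a$.

Let ${\cal P}$ have at most $2^{\sqrt m}k$ groups. By (\ref{eq:par2}), this number is at most $2nK^{-3/4}$. So the groups of size less than $\sqrt K$ contain at most $2nK^{-1/4}\le n/2$ words in total. Hence
$$\Div({\cal P})>a/2=m^{1/4-7\xi/2+o(1)}>m^{1/4-4\xi}.$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
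Choose a positive rational $\xi\le\eta/16$. Given a formula with $m_0$ clauses, apply Fact \ref{f:pcp} and then the reduction. Reject if the reduction rejects. Otherwise run the assumed algorithm, and let ${\cal P}$ be its output.

By (\ref{eq:size}), ${\cal P}$ has at most $2^{\sqrt m}k$ groups. Also by (\ref{eq:size}), both ratios in the theorem are at most $m^{1/4+\xi/2-\eta/2}\le m^{1/4-15\xi/2}$.

Suppose that the formula is satisfiable and that the algorithm achieves its ratio. For either objective, Lemma \ref{l:yes} and Fact \ref{f:cost} give
$$\Div({\cal P})\le m^{1/4-15\xi/2}\,(\log r+m^{3\xi})=o(m^{1/4-4\xi}).$$
If the formula is unsatisfiable, then by Lemma \ref{l:no}, with probability $1-o(1)$, either we have already rejected or $\Div({\cal P})>m^{1/4-4\xi}$.

So computing $\Div({\cal P})$ to within $1$ decides satisfiability with bounded error. The total time is $2^{O(m^{1-\xi/3})}$, which is $2^{O(m_0^{1-\xi/4})}$. We may take $\delta=\xi/4$. \qed

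\medskip
To pass to channels, let the output $Y$ be uniform in ${\cal Y}$, and let the input be $X=(t,Y_t)$ for an independent uniform $t\in T$. A quantizer $Z$ given by a partition ${\cal P}$ then has $I(X;Y)-I(X;Z)=\Div({\cal P})$. The same proof yields the following.

\begin{corollary}
Assume SH, and let $\eta\in(0,1/4)$. Consider channels with $d$ input symbols, $n$ output symbols and a given input distribution. No polynomial-time algorithm finds a $k$-level quantizer whose loss of mutual information is within a factor $(\log n)^{1/4-\eta}$, or $(\log d)^{1/2-\eta}$, of the optimum. Nor can one find in polynomial time a quantizer that maximizes $I(X;Z)$ up to an additive error of that many bits.
\end{corollary}

\section{Conclusions}\label{sec:concl}
Under SH, entropy clustering, Kullback--Leibler clustering and minimum-loss channel quantization all require a polylogarithmic approximation ratio. In particular, the constant-factor algorithms asked for in \cite{CL} do not exist under this hypothesis.

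We do not claim that our exponents are optimal. In our analysis the limit comes from Fact \ref{f:pin}: decorrelating symbols of entropy $a$ costs about $a^2$ bits, while a cluster has only about $\sqrt{\log n}$ bits of entropy. Our reduction is also randomized and of subexponential size. We leave open whether a polylogarithmic lower bound follows from the weaker assumption that NP has no quasi-polynomial time algorithms.

\appendix
\section{Proof of Theorem \ref{thm:base}}

Suppose that matrices are assigned to the unknowns of the system ${\cal R}^{(1)}(\varphi)$. The \emph{error} of an equation is the difference between its two sides. The \emph{defect} of the assignment is the sum of the ranks of all the errors. Put $\gamma'=\gamma/\Delta$.

\medskip\noindent{\bf Claim 1.}
\emph{If $\varphi$ is satisfiable, some integer assignment with entries of absolute value at most $m^4$ has defect $0$. If $\varphi$ is far, then with probability $1-o(1)$ every assignment has defect greater than $\gamma'm/(4\beta)$.}

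\begin{proof}
Given a satisfying assignment $(b_v)$, set $z_v=\sigma_v^{b_v}$. Then $\Phi(z,\sigma)=0$. Running the program solves all the equations, and the entries that appear have absolute value at most $\beta m^3\le m^4$.

Now let $\varphi$ be far. We first show that
\begin{equation}\label{eq:dim}
\dim\{(z,\sigma)\in\C^{3\nu}:\Phi(z,\sigma)=0\}\le2\nu-\gamma'm.
\end{equation}
At a zero of $\Phi$, the clause $v\vee v\vee\neg v$ forces $z_v=\sigma_v^{b_v}$ for some bit $b_v$. Each clause violated by $(b_v)$ must contain a variable with $z_v=\sigma_v^{1-b_v}$, and hence with $\sigma^0_v=\sigma^1_v$. There are at least $\gamma m$ violated clauses, so there are at least $\gamma'm$ such variables. Thus the zeros lie in finitely many linear spaces of dimension at most $2\nu-\gamma'm$. This proves (\ref{eq:dim}).

Prescribe a rank for each error, with sum at most $\gamma'm/(4\beta)$. There are at most $2^{N+m}$ ways to do so. Write an error of rank $\rho$ as the product of a $\beta\times\rho$ matrix and a $\rho\times\beta$ matrix. Let $\Theta$ list the entries of all these factors. It has at most $\gamma'm/2$ coordinates.

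An assignment with these errors is a run of the program in which the errors are added to the inputs $\sigma$ and to the results of the gates. The linear part of the program returns its error-free result plus a linear function of the errors. The error-free result depends only on the $3\nu$ numbers $(z,\sigma)$, because the unused entries of the input matrices are erased. Two entrywise products follow. Hence the output equations imply $m$ polynomial equations
\begin{equation}\label{eq:pert}
\Phi(z,\sigma)+\Psi(z,\sigma,\Theta)=0,
\end{equation}
where $\Psi$ has total degree at most $6$, and degree at most $2$ in $(z,\sigma)$.

Fix $\Theta$, and consider an irreducible component of the solution set of (\ref{eq:pert}), of dimension $g\ge1$. Its projective closure meets the hyperplane at infinity in dimension $g-1$. The cubic part $\Phi$ vanishes on this intersection, so $g\le2\nu-\gamma'm$ by (\ref{eq:dim}).

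Letting $\Theta$ vary, we conclude that (\ref{eq:pert}) defines an algebraic set of dimension at most $2\nu-\gamma'm/2$. By Fact \ref{f:bezout}, its projection to the coordinates $\sigma$ contains at most a fraction $6^m\,m^{-\gamma'm/2}$ of $[m]^{2\nu}$. Summing over the prescribed ranks, an assignment of small defect exists with probability at most $2^{O(m)}m^{-\gamma'm/2}=o(1)$.
\end{proof}

\noindent{\bf Claim 2.}
\emph{Let $X$ be a $3\beta\times\beta$ integer matrix with entries of absolute value at most $m^4$. One can append integer rows to $X$ to obtain an $(\ell-\beta)\times\beta$ matrix $F$ with $F^\top F=m^{21}I$.}

\begin{proof}
Let $g=\lceil10\log m\rceil$. For $b=0,\dots,g-1$, append the square matrix $2^bI+U^b$, where $U^b$ is a strictly upper triangular matrix with entries in $\{0,\pm1\}$, to be chosen. For $i<i'$, the inner product of columns $i$ and $i'$ becomes
$$(X^\top X)_{ii'}+\sum_b\sum_{l<i}U^b_{li}U^b_{li'}+\sum_b2^bU^b_{ii'}.$$
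The first two terms add up to an integer of absolute value at most $3\beta m^8+g\beta<2^g$. They involve only rows $l<i$ of the matrices $U^b$. So, working in increasing order of $i$, we can choose the signed binary digits $U^b_{ii'}$ to make the inner product zero.

The squared length of each column is now $O(m^{20})$. By Lagrange's four-square theorem, we can append four diagonal matrices that raise every squared length to $m^{21}$. The total number of rows is $(g+7)\beta=\ell-\beta$.
\end{proof}

\noindent{\em Proof of part (i).}
Take the assignment from Claim 1. For the right cell of an equation, let $X$ be the stack of $X_1,X_2,X_3$, with absent unknowns set to zero. For the left cell, let $X$ be the stack of their transposes. Extend $X$ to $F$ by Claim 2. The entries of $F$ have absolute value at most $m^{11}$.

Give the ports $p_1,p_2,p_3$ the subspace $\{(x_0,Fx_0):x_0\in\Q^\beta\}$, which is defined by $\ell-\beta$ equations. Give $p_4,p_5$ its orthogonal complement $\{(x_0,u):x_0+F^\top u=0\}$, which is defined by $\beta$ equations. This makes $3\ell-\beta$ equations per cell, and $\Lambda$ in total.

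The tests inside the cell hold by construction and because $F^\top F=m^{21}I$. A link evaluates to $x_0^\top\big(\sum_{i,i'}X_iC_{ii'}X'_{i'}\big)x_0'$, which is zero. \qed

\medskip\noindent{\em Proof of part (ii).}
Assume the conclusion of Claim 1 for far formulas, and let $(A_p)$ be any solution. In a given cell, put
$$A^+=A_{p_1}+A_{p_2}+A_{p_3},\qquad A^-=A_{p_1}\cap A_{p_2},\qquad \tau=\beta-\dim A^-.$$
We have $\dim A_{p_1}+\dim A_{p_2}\le\dim A^++\dim A^-$ and $\dim A_{p_3}\le\dim A^+$. Each of $A_{p_4},A_{p_5}$ has dimension at most $\ell-\dim A^+$. So the five dimensions add up to at most $2\ell+\dim A^-$. It follows that
\begin{equation}\label{eq:price}
\sum_p\codim A_p\ge\Lambda+\sum_{\text{cells}}\tau.
\end{equation}

Every $x\in A^-$ satisfies $m^{21}\|x_0\|_2^2=\sum_{i\ge1}\|x_i\|_2^2$. Since the entries are rational, $x_0=0$ implies $x=0$. (This step is the reason for working over $\Q$ rather than over a finite field.) Hence $\tau\ge0$, and $A^-=\{(x_0,Fx_0):x_0\in A^0\}$ for some rational matrix $F$ and some subspace $A^0\subseteq\Q^\beta$ of codimension $\tau$.

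We say that a right cell \emph{proposes} the first three square blocks of $F$ as values for the unknowns of its equation. A left cell proposes their transposes. Consider a link between two cells with parameters $\tau$ and $\tau'$. Its expression, evaluated at the proposed matrices, vanishes as a bilinear form on a pair of subspaces of codimensions $\tau$ and $\tau'$. It therefore has rank at most $\tau+\tau'$.

Assign to each unknown the value proposed by the right cell of one of its occurrences. Any other proposal for this unknown is joined to the chosen one by at most two links of the form $X_i-X'_{i'}$. So the rank of their difference is at most twice the sum of $\tau$ over the cells in which the unknown occurs.

Changing one factor of a product by a matrix of rank $\rho$ changes the product by a matrix of rank at most $\rho$. We apply this to the link of each equation, replacing the proposals by the assigned values. Each equation has $O(1)$ terms and each unknown has $O(1)$ occurrences, so the defect of the assignment is $O\big(\sum_{\text{cells}}\tau\big)$.

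By Claim 1, $\sum_{\text{cells}}\tau>cm/\beta$ for an absolute constant $c>0$. Since $\beta\Lambda=m^{1+o(1)}$, inequality (\ref{eq:price}) proves (ii) with $\eps=cm/(20\beta\Lambda)=m^{-o(1)}$. \qed

\end{document}
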